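\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\product}{[\cdot\,,\cdot]}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of the $\ell^p$-variation\\[2mm]
of discrete spectra in Krein spaces}
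\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\begin{abstract}\noindent
Behrndt, Leben and Philipp showed that, away from zero, the discrete eigenvalues of a bounded
non-negative operator in a Krein space move by an $\ell^p$-sequence under a non-negative
perturbation from the Schatten class $\frakS_p$. We derive their theorem from an elementary
inequality for Hermitian block matrices and a passage to the limit. The proof also shows that
their assumptions on the perturbation at the point zero can be omitted.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of a theorem of J.~Behrndt,
L.~Leben and F.~Philipp \cite{blp} on Schatten class perturbations of non-negative operators in
Krein spaces. Their theorem is modelled on a result of T.~Kato \cite{k87} for selfadjoint operators
in Hilbert spaces. Variants of Kato's result can be found in \cite{bs} for unitary operators and in
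\cite{bd,ef} for normal operators. For a recent account of non-negative operators in Krein spaces
and their perturbations see \cite{bpt}.

Fix $1\le p<\infty$. Let $A$ and $C$ be bounded non-negative operators in a Krein space
$(\calK,\product)$, with $C$ in the Schatten--von Neumann ideal $\frakS_p$, and put $B=A+C$. The
discrete spectra of $A$ and $B$ are compared in the following way, which goes back to \cite{k87}.
Given a finite union $\Delta\subset\R$ of open intervals, an {\it extended enumeration} of the
discrete eigenvalues of $A$ in $\Delta$ is a sequence which lists each of these eigenvalues as often
as its multiplicity indicates, and whose remaining entries belong to
$\ol\Delta\cap\partial\sess(A)$. Here the boundary is taken in $\R$.

\begin{theorem}\label{t:main}
Let $A$ and $C$ be bounded non-negative operators in a Krein space, let $C\in\frakS_p$, and let
$B=A+C$. If $\Delta$ is a finite union of open intervals and $0\notin\ol\Delta$, then the discrete
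eigenvalues of $A$ and of $B$ in $\Delta$ have extended enumerations $(\alpha_k)$ and $(\beta_k)$
with
$$
(\beta_k-\alpha_k)\in\ell^p.
$$
\end{theorem}

The boundary points serve as partners for eigenvalues which emerge from the essential spectrum or
disappear into it. If $\ol\Delta$ contains no such point, then both enumerations are finite lists,
possibly of different lengths. In this degenerate case the assertion means only this finiteness,
as it does in the last step of the proof in \cite{blp}.

Theorem~\ref{t:main} is \cite[Theorem~1.1]{blp} without two hypotheses made there, namely that $0$
is not a singular critical point of $C$ and that $\ker C=\ker C^2$. The proof in \cite{blp} follows
Kato's. It continues the eigenvalues and eigenvectors of $A+tC$ analytically in $t$, shows that the
spectral subspaces of these operators are definite uniformly in $t$, and integrates a differential
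equation for the eigenvalues. We need none of these steps, nor the spectral function of $A$, nor
Kato's theorem. Instead we replace $A$ and $B$ by selfadjoint Hilbert space operators
$$
M\qquad\text{and}\qquad H=\begin{pmatrix}M&W^*\\ W&D\end{pmatrix},
\qquad W\in\frakS_{2p},\quad D\in\frakS_p,
$$
with the same non-zero spectra. In general $H-(M\oplus0)$ lies only in $\frakS_{2p}$. The point of
the proof is that, by completing a square, $W$ affects the eigenvalues away from zero only through
$W^*W\in\frakS_p$.

The other ingredients are known. Symmetrizing a non-negative operator by means of a square root is
classical; see, e.g., Bogn\'ar \cite{bo}. The trace argument in Lemma~\ref{l:matrix} is the matrix
splitting proof of Lidskii's inequality due to Li and Mathias \cite{lm}. The idea of carrying matrix
bounds over to extended enumerations is that of Bhatia and Davis \cite{bd}; see also \cite{ef}.

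Section~2 fixes the notation and describes the symmetrization. In Section~3 we prove the matrix
inequality (Lemma~\ref{l:matrix}) and the limit argument (Lemma~\ref{l:limit}), and then deduce
Theorem~\ref{t:main}.

\section{Preliminaries on non-negative operators in Krein spaces}

We fix a fundamental symmetry $J$ of $(\calK,\product)$ and regard $\calK$ as a Hilbert space with
the scalar product $(x,y)=[Jx,y]$, so that $J=J^*=J^{-1}$. Adjoints, selfadjointness, operator
inequalities and the Schatten norms $\|\cdot\|_p$ refer to this scalar product. A bounded operator
$A$ is {\it non-negative in the Krein space} if $[Ax,x]\ge0$ for all $x\in\calK$, that is, if
$JA\ge0$. Its isolated eigenvalues of finite multiplicity are called {\it discrete}, and the rest of
its spectrum is denoted by $\sess(A)$.

\begin{lemma}\label{l:sym}
Let $R$ be a bounded operator from $\calK$ to a Hilbert space $\calH$. Away from zero, $JR^*R$ and
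the selfadjoint operator $RJR^*$ have the same essential spectrum and the same discrete
eigenvalues, with the same multiplicities.
\end{lemma}

\begin{proof}
Put $Q=JR^*$ and let $\la\ne0$. The identity
$$
(QR-\la)^{-1}=\la^{-1}\bigl(Q(RQ-\la)^{-1}R-I\bigr)
$$
and its counterpart with $Q$ and $R$ interchanged show that $QR$ and $RQ$ have the same non-zero
spectrum. As $RQ$ is selfadjoint, the identity also shows that the isolated non-zero spectral
points of $QR$ are simple poles of its resolvent, so their algebraic and geometric multiplicities
agree. Finally, $R$ maps $\ker(QR-\la)$ bijectively onto $\ker(RQ-\la)$, with inverse $\la^{-1}Q$.
\end{proof}

It is convenient to allow arbitrary additional entries in the enumerations until the last step of
the proof.

\begin{definition}
Let $S$ and $T$ be bounded operators and let $\calU\subset\R$ be open. A {\it matching} of $S$ and
$T$ in $\calU$ is a countable family of pairs $(\alpha_k,\beta_k)\in\R^2$ such that each
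$\la\in\calU$ occurs exactly $\dim\ker(S-\la)$ times among the $\alpha_k$ and exactly
$\dim\ker(T-\la)$ times among the $\beta_k$. (Infinite dimensions are not distinguished.) Its
{\it cost} is $\sum_k|\beta_k-\alpha_k|^p$.
\end{definition}

We use three textbook facts about bounded selfadjoint operators in Hilbert spaces; see
\cite[Chapter~III]{bh} for (a) and \cite[Chapter~IV, \S\S3 and 5]{k} for (b) and (c). The
eigenvalues of a Hermitian matrix $S$ are denoted by $\la_1(S)\ge\la_2(S)\ge\dots$.
\begin{enumerate}
\item[(a)] For Hermitian matrices, $\la_k(S)\le\la_k(T)$ holds if $S\le T$, and also if $S$ is a
principal submatrix of $T$.
\item[(b)] Compact perturbations do not change the essential spectrum.
\item[(c)] Let $S_n\to S$ in norm, let $\la\in\R\setminus\sess(S)$, and let $\veps>0$ satisfy
$\sigma(S)\cap[\la-\veps,\la+\veps]\subset\{\la\}$. Then for large $n$ the spectrum of $S_n$ in
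$(\la-\veps,\la+\veps)$ consists of exactly $\dim\ker(S-\la)$ eigenvalues, counted with
multiplicity, and these tend to $\la$.
\end{enumerate}

\section{Proof of Theorem 1.1}

The following lemma contains the only eigenvalue estimate of the proof. We write
$t_+=\max\{t,0\}$.

\begin{lemma}\label{l:matrix}
Let $H=\left(\begin{smallmatrix}M&W^*\\ W&D\end{smallmatrix}\right)$ be a Hermitian block matrix and
let $a>0$. Then $M$ and $H$ have a matching in $\R\setminus[-a,a]$ of cost at most
$$
2\bigl(a^{-p}\|W\|_{2p}^{2p}+\|D\|_p^p\bigr).
$$
\end{lemma}

\begin{proof}
With $M_a=\max\{M,a\}$, defined by the functional calculus, put
$$
G=M_a\oplus aI,\qquad V=a^{-1}W^*W\oplus D,\qquad
\alpha_k=\la_k(G),\qquad \beta_k=\max\{\la_k(H),a\}.
$$
The pairs $(\alpha_k,\beta_k)$ form a matching of $M$ and $H$ in $(a,\infty)$, and
$a\le\alpha_k\le\beta_k$ by (a). Moreover, $H\le G+V$, because the quadratic form of $G+V-H$ at the
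vector $x\oplus y$ equals
$$
\bigl((M_a-M)x,x\bigr)+a^{-1}\|Wx-ay\|^2\ge0.
$$
Let $s\ge0$ and $V_s=(V-s)_+$. Then $H\le G+V_s+s$ and $a\le G\le G+V_s$, so (a) yields
$\beta_k\le\la_k(G+V_s)+s$ and
$$
(\beta_k-\alpha_k-s)_+\le\la_k(G+V_s)-\la_k(G).
$$
Summing over $k$ we obtain
$$
\sum_k(\beta_k-\alpha_k-s)_+\le\tr V_s=\sum_k(\la_k(V)-s)_+ .
$$
For $p=1$ take $s=0$. For $p>1$ integrate over $s$, using
$t_+^p=p(p-1)\int_0^\infty(t-s)_+\,s^{p-2}\,ds$. In both cases
$$
\sum_k(\beta_k-\alpha_k)^p\le\|V\|_p^p=a^{-p}\|W\|_{2p}^{2p}+\|D\|_p^p .
$$
The same argument for $-H$ gives a matching of $M$ and $H$ in $(-\infty,-a)$ with the same bound and
with all entries $\le-a$. The two families together form the required matching.
\end{proof}

Next we show that matchings survive norm limits.

\begin{lemma}\label{l:limit}
Let $S_n\to S$ and $T_n\to T$ be norm convergent sequences of bounded selfadjoint operators, and let
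$\calU\subset\R$ be open and disjoint from $\sess(S)\cup\sess(T)$. If for every $n$ the operators
$S_n$ and $T_n$ have a matching in $\calU$ of cost at most $\kappa<\infty$, then so do $S$ and $T$.
\end{lemma}

\begin{proof}
Denote the given matchings by $(\alpha^n_k,\beta^n_k)_k$. Let $\la\in\calU$ and
$m=\dim\ker(S-\la)$. By (c) there is an $\veps>0$ such that, for large $n$, exactly $m$ indices $k$
satisfy
\begin{equation}\label{e:near}
|\alpha_k^n-\la|<\veps .
\end{equation}
Numbering these indices for each large $n$, we get $m$ sequences $n\mapsto k(n)$ with
$\alpha^n_{k(n)}\to\la$, which we call {\it threads}. We do this for all $\la\in\calU$, and likewise
for $T$ and the $\beta_k^n$. This produces countably many threads. Along each of them both entries
are bounded, since $|\beta^n_k-\alpha_k^n|^p\le\kappa$.

By the diagonal argument we may pass to a subsequence of the $n$ such that the pairs converge along
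every thread, and any two threads either agree for all large $n$ or differ for all large $n$. We
identify threads which eventually agree, and claim that the limit pairs, one for each thread, form
the desired matching.

Finitely many distinct threads occupy distinct indices for large $n$, so the cost is at most
$\kappa$. For $\la\in\calU$ the $m$ threads constructed above are distinct, and their first entries
tend to $\la$. Any thread whose first entries tend to $\la$ eventually satisfies \eqref{e:near}.
Hence it meets one of those $m$ threads infinitely often and has been identified with it. Thus $\la$
occurs exactly $m$ times as a first entry. The same reasoning applies to the second entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $a>0$ with $\Delta\subset\R\setminus[-a,a]$ and put $\calU=\Delta\setminus\sess(A)$. We
proceed in three steps.

\medskip\noindent
{\it 1. Symmetrization:} Let $X=(JA)^{1/2}$ and $Y=(JC)^{1/2}$, and define
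$R:\calK\to\calK\oplus\calK$ by $Rx=Xx\oplus Yx$. Then $A=JX^*X$ and $B=JR^*R$. By
Lemma~\ref{l:sym} we may replace $A$ and $B$, away from zero, by the selfadjoint operators
$$
M=XJX\qquad\text{and}\qquad H=RJR^*=\begin{pmatrix}M&W^*\\ W&D\end{pmatrix},
\qquad W=YJX,\quad D=YJY.
$$
Since $\|X\|^2=\|A\|$ and $\|Y\|_{2p}^2=\|C\|_p$, H\"older's inequality for Schatten norms gives
\begin{equation}\label{e:norms}
\|W\|_{2p}^{2}\le\|A\|\,\|C\|_p\qquad\text{and}\qquad\|D\|_p\le\|C\|_p .
\end{equation}
In particular, $H-(M\oplus0)$ is compact. By (b), the essential spectra of $A$, $M$, $H$ and $B$
agree away from zero.

\medskip\noindent
{\it 2. Reduction to matrices:} By the spectral theorem there are selfadjoint operators $M_n$ with
finite spectrum such that $M_n\to M$ in norm. Let $P_n$ be the spectral projection of $Y$ for
$[1/n,\infty)$. As $Y$ is compact, $\calN_n=\ran P_n$ is finite-dimensional, and $P_nY\to Y$ in
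norm. Hence
$$
H_n:=\begin{pmatrix}M_n&W^*P_n\\ P_nW&P_nDP_n\end{pmatrix}\longrightarrow H\quad\text{in norm.}
$$
Let $\calL_n$ be the smallest $M_n$-invariant subspace containing $W^*\calN_n$. It is
finite-dimensional, because $M_n$ is annihilated by a non-zero polynomial. The subspace
$\calL_n\oplus\calN_n$ reduces $H_n$, and on its orthogonal complement $H_n$ equals
$(M_n|\calL_n^\perp)\oplus0$.

We apply Lemma~\ref{l:matrix} to $H_n|(\calL_n\oplus\calN_n)$, whose lower blocks are compressions
of $W$ and $D$. To the resulting matching we add the pairs $(\la,\la)$, where $\la$ runs through the
eigenvalues of $M_n|\calL_n^\perp$ with their multiplicities. This gives a matching of $M_n$ and
$H_n$ in $\calU$ whose cost, by \eqref{e:norms}, is at most
$$
\kappa=2\bigl(1+a^{-p}\|A\|^p\bigr)\|C\|_p^p .
$$
By Lemma~\ref{l:limit}, the operators $M$ and $H$, and hence $A$ and $B$, have a matching in $\calU$
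of cost at most $\kappa$.

\medskip\noindent
{\it 3. The additional entries:} If $\ol\Delta\cap\partial\sess(A)$ is empty, then $\ol\calU$ does
not meet the essential spectrum. So $A$ and $B$ have only finitely many discrete eigenvalues in
$\Delta$, which is the degenerate case. Otherwise fix $e_0\in\ol\Delta\cap\partial\sess(A)$.

Discard all pairs of the matching which have no entry in $\calU$. In the other pairs, replace any
entry outside $\calU$ by a point of $\R\setminus\calU$ nearest to its partner. This does not
increase the cost. Each new entry $e$ lies in $\partial\calU$, so it belongs either to
$\ol\Delta\cap\partial\sess(A)$, as required, or to the finite set
$\partial\Delta\setminus\sess(A)$.

A point $e$ of the second kind occurs only finitely often. Otherwise, the cost being finite, its
partners would converge to $e$. They are eigenvalues of $A$ or $B$ different from $e$, which would
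force $e\in\sess(A)$. Replacing these finitely many entries by $e_0$ keeps the cost finite. If the
family is finite, we append infinitely many pairs $(e_0,e_0)$. The first and the second entries are
now extended enumerations for $A$ and $B$ in $\Delta$, and their difference belongs to $\ell^p$.
\end{proof}

\begin{remark}
The non-negativity of $C$ can be dropped as well, provided that $A$ and $B$ are non-negative. Write
$JC=K_+-K_-$ with $0\le K_\pm\in\frakS_p$, and put $A'=A+JK_+=B+JK_-$. Steps 1 and 2 give matchings
in $\calU$ of finite cost for $A,A'$ and for $A',B$. Each $\gamma\in\calU$ occurs equally often as a
second entry of the former and as a first entry of the latter. Join the corresponding pairs
$(\alpha,\gamma)$ and $(\gamma,\beta)$ to $(\alpha,\beta)$, and keep all other pairs. The result is
a matching of $A$ and $B$ in $\calU$, of finite cost by Minkowski's inequality, and Step 3 applies
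unchanged.
\end{remark}

\end{document}
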